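\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LND}{\operatorname{LND}}
\newcommand{\LFD}{\operatorname{LFD}}
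\newcommand{\xc}[1]{\par\vspace{.2cm}\noindent{\em #1} }

\title[An elementary proof of rigidity]{An elementary proof of rigidity for Lie algebras of locally finite derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an affine algebra over a field of characteristic zero. Belabbas proved that a finitely generated Lie algebra consisting of locally finite derivations of $A$ has finite dimension. We give a short proof in which the only input from Lie theory is Engel's theorem for matrices. It rests on two lemmas about subalgebras of finite codimension in an abstract Lie algebra. If every adjoint operator is locally finite, such subalgebras inherit finite generation. If every adjoint operator is locally nilpotent, a subalgebra of codimension $d$ contains the $d$-th derived algebra. The argument treats reduced and nonreduced algebras together, and is valid over any infinite field.
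\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A$ be an affine algebra, that is, a finitely generated commutative algebra over a field $\K$. An operator $T$ on a $\K$-vector space is {\em locally finite} if $\K[T]v$ has finite dimension for each vector $v$, and {\em locally nilpotent} if each vector is killed by a power of $T$. We write $\LFD(A)$ and $\LND(A)$ for the sets of elements of $\Der_\K(A)$ with these respective properties. We call a Lie algebra $L$ {\em ad-locally finite}, or {\em ad-locally nilpotent}, if for every $x\in L$ the operator $\ad_x$ on $L$ has the corresponding property.

The vector fields of an algebraic group action on an affine variety form a finite-dimensional Lie algebra of locally finite derivations. The rigidity theorem of Belabbas~\cite[Theorem~A]{Bel} goes in the opposite direction: in characteristic zero, a finitely generated Lie algebra contained in $\LFD(A)$ cannot have infinite dimension. In~\cite{Bel} this leads to criteria for algebraic subgroups of an automorphism group to generate an algebraic group, and for a polynomial control system to have a bilinear realization. The purpose of this paper is to prove the rigidity theorem from textbook facts alone.

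\subsection*{Main results}

Since fields of characteristic zero are infinite, the following statement contains the theorem of Belabbas.

\begin{introtheorem}[Rigidity]\label{thm:main}
Let $A$ be an affine algebra over an infinite field $\K$, and let $L$ be a finitely generated Lie subalgebra of $\Der_\K(A)$. If $L\subseteq\LFD(A)$, or more generally if $L$ is ad-locally finite, then $\dim_\K L<\infty$.
\end{introtheorem}

As in~\cite{Bel}, the proof passes through a solvability statement, in which the Lie algebra need not be finitely generated.

\begin{introtheorem}[Solvability]\label{thm:solvable}
Let $A$ be an affine algebra over an infinite field $\K$. There is an integer $d$ such that $H^{(d)}=0$ for every ad-locally nilpotent Lie subalgebra $H\subseteq\Der_\K(A)$.
\end{introtheorem}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

Take an ideal $I\subseteq A$ of finite codimension whose powers intersect in zero, and let $H$ consist of the elements of $L$ that map $A$ into $I^2$. This subalgebra has finite codimension in $L$ and is ad-locally nilpotent. Up to this point we follow~\cite{Bel}. Two observations then finish the proof.

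First, in an ad-locally nilpotent Lie algebra, a subalgebra of codimension at most $d$ contains the $d$-th derived algebra (Lemma~\ref{lem:engel}). The elements of $H$ vanishing on a finite subscheme of $\Spec A$ form a subalgebra, whose codimension is bounded in terms of the degree of the subscheme. Subschemes of bounded degree suffice to detect every nonzero function. Hence $H^{(d)}=0$ for some $d$.

Second, every subalgebra of finite codimension in $L$ is finitely generated (Lemma~\ref{lem:schreier}), so its derived algebra again has finite codimension. Thus each step of the chain
$$
L\supseteq H\supseteq H^{(1)}\supseteq\cdots\supseteq H^{(d)}=0
$$
has finite codimension, and $\dim_\K L<\infty$.

\subsection*{Related work}

The subalgebra $H$, the passage from local finiteness to local nilpotence on it, and the plan of proving it solvable and then descending a derived series are due to Belabbas. Our proof differs from that of~\cite{Bel} in how the last two steps are done.

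In~\cite[\S6]{Bel}, solvability for domains is deduced from the local nilpotence theorem of Bezushchak, Petravchuk and Zelmanov~\cite[Theorem~1.4]{BPZ}, which depends on the theory of Lie algebras with a polynomial identity, and from a derived-length bound of Makedonskyi and Petravchuk~\cite{MP}. It is then carried through the nilradical by an induction on supports of modules. Lemmas~\ref{lem:ideals}(2) and~\ref{lem:engel} replace all of this. To get from solvability to finite dimension, \cite{Bel} uses a lemma of Petravchuk that produces a solvable {\em ideal} of finite codimension, and the Fernando--Kac theorem on locally finite elements; see \cite[Lemma~5.1, Propositions~2.1 and~3.3]{Bel}. Lemma~\ref{lem:schreier} replaces both.

Our lemmas have classical antecedents. Lemma~\ref{lem:schreier} is an analogue of Schreier's lemma on subgroups of finite index, whose counterpart for restricted Lie algebras is due to Kukin~\cite{Kuk}. Its proof uses the reordering of monomials familiar from the Poincar\'e--Birkhoff--Witt theorem. Lemma~\ref{lem:engel} iterates the normalizer step in the usual proof of Engel's theorem. Adjoining a normalizing element is also a step in the work of Skutin~\cite{Sku}, which gives another route to solvability for locally nilpotent derivations of domains in characteristic zero. Lemma~\ref{lem:ideals}(2) is close to Malcev's theorem that affine algebras are representable by matrices~\cite{Mal}, and to the Nullstellensatz with nilpotents of Eisenbud and Hochster~\cite{EH}. None of these results is assumed below.

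In positive characteristic, Bezushchak and Petravchuk~\cite{BP} have deduced rigidity from a theorem of Zelmanov~\cite{Zel}. They allow finite fields and require local finiteness only of the commutators in the generators, so Theorem~\ref{thm:main} does not contain their result.

\subsection*{Organization of the paper}

Section~\ref{sec:adjoint} treats the adjoint action and finite generation, and Section~\ref{sec:ideals} constructs the ideals that we need. Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:solvable} in Section~\ref{sec:mainproof}, and Theorem~\ref{thm:solvable} is proved in Section~\ref{sec:solvable}. Section~\ref{sec:consequences}, which is not needed for either theorem, recovers the local nilpotence theorem of~\cite{BPZ} over infinite fields and the sharp solvability theorem of~\cite{Bel}.

\subsection*{Conventions}

From now on $\K$ is an infinite field, and $A$ is a unital affine $\K$-algebra with generators $a_1,\ldots,a_n$. We assume $A\neq0$, both theorems being trivial otherwise. An ideal is {\em cofinite} if it has finite codimension over $\K$. For subspaces $X,Y$ of a Lie algebra, $[X,Y]$ is the span of the brackets $[x,y]$ with $x\in X$ and $y\in Y$, and $\Lie_\K(X)$ is the subalgebra generated by $X$. The derived series is indexed by $H^{(0)}:=H$ and $H^{(j+1)}:=[H^{(j)},H^{(j)}]$.

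We rely on three standard theorems.
\begin{itemize}
\item {\em Engel's theorem} \cite[\S3.3]{Hum}. A Lie algebra acting by nilpotent operators on a finite-dimensional space $V\neq0$ kills a nonzero vector. Consequently, every product of $\dim_\K V$ of these operators is zero.
\item {\em Primary decomposition} \cite[Theorem~7.13]{AM}. The zero ideal of $A$ is a finite intersection of ideals $\fq$ such that every zero divisor of $A/\fq$ is nilpotent.
\item {\em Noether normalization} \cite[Chapter~5, Exercise~16]{AM}. A nonzero affine algebra is a finitely generated module over a polynomial subalgebra.
\end{itemize}

\section{The adjoint action and subalgebras of finite codimension}\label{sec:adjoint}

\xc{Passing to the adjoint action.}
The first lemma is well known; compare \cite[Lemma~1.7.1]{KZ}, \cite[Lemma~4.2]{BPZ} and \cite[Lemma~3.1]{Bel}.

\begin{lemma}\label{lem:adjoint}
If $D\in\Der_\K(A)$ is locally finite, respectively locally nilpotent, then so is the operator $\ad_D$ on $\Der_\K(A)$.
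\end{lemma}

\begin{proof}
Let $E\in\Der_\K(A)$. The spaces $U:=\sum_i\K[D]a_i$ and $U':=\K[D]E(U)$ are finite-dimensional and $D$-stable. Each derivation
$$
\ad_D^m(E)=\sum_{j=0}^m(-1)^j\binom mj D^{m-j}ED^j
$$
sends $a_1,\ldots,a_n$ into $U'$ and is determined by these $n$ values. Hence these derivations span a space of dimension at most $n\dim_\K U'$. If $D$ is locally nilpotent, some $D^N$ kills $U$ and $U'$. The formula then shows that $\ad_D^{2N}(E)$ kills every $a_i$, so it is zero.
\end{proof}

\xc{Finite generation.}
In the next lemma, the subalgebra is not required to be an ideal.

\begin{lemma}[A Schreier lemma]\label{lem:schreier}
Let $L$ be a finitely generated, ad-locally finite Lie algebra, and let $H\subseteq L$ be a subalgebra of finite codimension. Then $H$ is finitely generated. In particular, $[H,H]$ has finite codimension in $L$.
\end{lemma}

\begin{proof}
Write $L=H\oplus C$ as a vector space, choose a basis $x_1,\ldots,x_k$ of $C$, and put $\delta_i:=\ad_{x_i}$. Let $V_0\subseteq L$ be a finite-dimensional subspace containing $C$, $[C,C]$ and a generating set of $L$. Define
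$$
V_{m+1}:=V_m+[C,V_m],\qquad W:=\sum_{e_1,\ldots,e_k\geq0}\delta_1^{e_1}\cdots\delta_k^{e_k}(V_0).
$$
Local finiteness of $\delta_k,\ldots,\delta_1$, used in this order, shows that $W$ is finite-dimensional. Thus $G:=\Lie_\K(W\cap H)$ is a finitely generated subalgebra of $H$. We will show that the subspace $M:=G\oplus C$ equals $L$, which forces $G=H$. Note that
$$
V_1\subseteq W=(W\cap H)+C\subseteq M.
$$

We first check that
\begin{equation}\label{eq:reorder}
V_{m+2}\subseteq W+[V_m,V_m]\qquad(m\geq0).
\end{equation}
The space $V_{m+2}$ is spanned by the elements $\delta_{i_1}\cdots\delta_{i_s}(v)$ with $s\leq m+2$ and $v\in V_0$. Exchanging two adjacent factors $\delta_i,\delta_j$ changes such an element by
$$
u\bigl(\bigl[[x_i,x_j],u'(v)\bigr]\bigr),
$$
where $u$ and $u'$ are words in $\delta_1,\ldots,\delta_k$ of total length $s-2\leq m$. Both $[x_i,x_j]$ and $v$ lie in $V_0$, so distributing the letters of $u$ over the outer bracket by the Leibniz rule puts this difference in $[V_m,V_m]$. Finitely many exchanges put the indices in order and produce an element of $W$. This proves~\eqref{eq:reorder}.

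Next we show by induction that every $V_m$ lies in $M$. This holds for $V_0$ and $V_1$. Suppose that $V_{m+1}\subseteq M$. Then $C\subseteq V_m\subseteq G+C$, so $V_m=(V_m\cap G)+C$, and therefore
$$
[V_m,V_m]\subseteq G+[C,V_m]\subseteq G+V_{m+1}\subseteq M.
$$
Now~\eqref{eq:reorder} gives $V_{m+2}\subseteq M$.

In particular, $[W,C]\subseteq\bigcup_mV_m\subseteq M$. Hence $\ad_y$ preserves $M=G+C$ for every $y\in W\cap H$. These elements generate $G$, so $[G,M]\subseteq M$. Since also $[C,C]\subseteq V_0\subseteq M$, the space $M$ is a subalgebra. It contains the generators of $L$, so $M=L$.

Finally, $H/[H,H]$ is finitely generated and abelian, hence finite-dimensional.
\end{proof}

\section{Cofinite ideals and vanishing conditions}\label{sec:ideals}

\xc{Two ways of detecting a function.}
A nonzero polynomial does not vanish to infinite order at the origin, and, as $\K$ is infinite, it does not vanish at every rational point. Noether normalization transfers both facts to $A$. Part~(1) below is proved in \cite[Lemma~4.1]{Bel} by another method.

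\begin{lemma}\label{lem:ideals}
The algebra $A$ has the following properties:
\begin{enumerate}
\item there is a cofinite ideal $I$ with $\bigcap_{p\geq1}I^p=0$;
\item there is an integer $c\geq1$ such that the ideals of codimension at most $c$ intersect in zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that every zero divisor of $A$ is nilpotent. Choose a polynomial subalgebra $P=\K[t_1,\ldots,t_e]$ over which $A$ is a module with finitely many generators, say $c$. A nonzero element of $P$ is not nilpotent, so it is not a zero divisor in $A$. Thus the finitely generated $P$-module $A$ is torsion-free, and hence embeds in a free module $P^{\oplus r}$. For $\xi\in\K^e$, let $\fm_\xi\subseteq P$ be the ideal of $\xi$, and put $J_\xi:=\fm_\xi A$. Then $\dim_\K A/J_\xi\leq c$, and the embedding carries $J_\xi^p$ into $\fm_\xi^pP^{\oplus r}$. From $\bigcap_p\fm_0^p=0$ and $\bigcap_\xi\fm_\xi=0$ we obtain $\bigcap_pJ_0^p=0$ and $\bigcap_\xi J_\xi=0$, which give (1) and~(2).

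In general, take a primary decomposition $0=\fq_1\cap\cdots\cap\fq_s$. The case just treated provides an ideal $I_i$ and an integer $c_i$ for each $A/\fq_i$. Let $I$ be the intersection of the preimages of the $I_i$ in $A$, which is cofinite, and let $c:=\max_ic_i$. The intersections in (1) and (2) then lie in every $\fq_i$, so they are zero.
\end{proof}

\xc{Derivations vanishing on a subscheme.}
For an ideal $J\subseteq A$, put
$$
\cD(J):=\{D\in\Der_\K(A):D(A)\subseteq J\}.
$$
This is a Lie subalgebra, because $[D,E](A)\subseteq D(A)+E(A)$. By the Leibniz rule, it is the kernel of the linear map $D\mapsto(Da_1,\ldots,Da_n)\bmod J$. For a cofinite ideal $J$ and any Lie subalgebra $H\subseteq\Der_\K(A)$, it follows that
\begin{equation}\label{eq:codim}
\codim_H\bigl(H\cap\cD(J)\bigr)\leq n\dim_\K A/J.
\end{equation}

The next lemma is the argument of \cite[Lemmas~4.3 and~4.4]{Bel}, applied to the adjoint action.

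\begin{lemma}[Second-order vanishing]\label{lem:second-order}
Let $L\subseteq\Der_\K(A)$ be an ad-locally finite Lie subalgebra, and let $I$ be as in Lemma~\ref{lem:ideals}(1). Then $H:=L\cap\cD(I^2)$ has finite codimension in $L$ and is ad-locally nilpotent.
\end{lemma}

\begin{proof}
The ideal $I^2$ is cofinite, since $I/I^2$ is a finitely generated $A/I$-module. So the first assertion follows from~\eqref{eq:codim}. If $D\in\cD(I^2)$ and $E\in\cD(I^p)$ with $p\geq1$, the Leibniz rule gives
$$
[D,E](A)\subseteq D(I^p)+E(I^2)\subseteq I^{p+1}.
$$
For $D,E\in H$ we therefore have $\ad_D^m(E)\in U\cap\cD(I^{m+2})$, where $U:=\K[\ad_D]E$. The subspaces $U\cap\cD(I^{m+2})$ decrease with $m$ and intersect in zero. As $U$ is finite-dimensional, one of them is zero.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:mainproof}

We use Theorem~\ref{thm:solvable}, whose proof in the next section is independent of this one.

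\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adjoint}, $L$ is ad-locally finite under either hypothesis. Lemma~\ref{lem:second-order} provides an ad-locally nilpotent subalgebra $H$ of finite codimension in $L$, and Theorem~\ref{thm:solvable} gives $H^{(d)}=0$ for some $d$. Applying Lemma~\ref{lem:schreier} successively to $H,H^{(1)},\ldots,H^{(d-1)}$, we find that $H^{(d)}=0$ has finite codimension in $L$. Thus $\dim_\K L<\infty$.
\end{proof}

\section{Solvability from Engel's theorem}\label{sec:solvable}

The Lie algebra $H$ of Theorem~\ref{thm:solvable} may be infinite-dimensional. However, a subalgebra $S$ of finite codimension acts on the finite-dimensional space $H/S$, and Engel's theorem applies to this action.

\begin{lemma}[Codimension and the derived series]\label{lem:engel}
Let $H$ be an ad-locally nilpotent Lie algebra. Every subalgebra $S\subseteq H$ of codimension at most $d$ contains $H^{(d)}$.
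\end{lemma}

\begin{proof}
We use induction on $d$. There is nothing to prove if $S=H$, which covers $d=0$. Otherwise, $S$ acts on the nonzero finite-dimensional space $H/S$ by operators that are locally nilpotent, hence nilpotent. Engel's theorem gives $x\in H\setminus S$ with $[S,x]\subseteq S$. Then $T:=S+\K x$ satisfies $[T,T]\subseteq S$, so it is a subalgebra, of codimension at most $d-1$. By induction $H^{(d-1)}\subseteq T$, whence $H^{(d)}\subseteq[T,T]\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Take $c$ as in Lemma~\ref{lem:ideals}(2), and put $d:=nc$. Let $J\subseteq A$ be an ideal of codimension at most $c$. By~\eqref{eq:codim}, the subalgebra $H\cap\cD(J)$ has codimension at most $d$ in $H$, so it contains $H^{(d)}$ by Lemma~\ref{lem:engel}. Thus each element of $H^{(d)}$ maps $A$ into the intersection of all such $J$, which is zero.
\end{proof}

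This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:consequences}

Two results on locally nilpotent derivations that serve as inputs in~\cite{Bel} now follow as corollaries. The nilpotence assertion in the first is \cite[Theorem~1.4]{BPZ} in the case of an infinite ground field.

\begin{corollary}\label{cor:action}
Let $L\subseteq\LFD(A)$ be a finitely generated Lie subalgebra. Each $a\in A$ lies in a finite-dimensional $L$-stable subspace. If $L\subseteq\LND(A)$, then $L$ is nilpotent, and each $a\in A$ is killed by all sufficiently long products of elements of $L$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $L$ has a finite basis $D_1,\ldots,D_r$. The span $U$ of the elements $D_1^{e_1}\cdots D_r^{e_r}a$ is finite-dimensional, and it is $L$-stable by the Poincar\'e--Birkhoff--Witt theorem. If $L\subseteq\LND(A)$, apply Engel's theorem to $U$ and, using Lemma~\ref{lem:adjoint}, to the adjoint action of $L$.
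\end{proof}

The second is the full statement of \cite[Theorem~B]{Bel}.

\begin{corollary}[Sharp form of solvability]\label{cor:sharp}
Suppose that $\K$ has characteristic zero, and let $d$ be the Krull dimension of $A$. For every Lie subalgebra $\fa\subseteq\LND(A)$, the Lie algebra $\fa^{(d)}$ is nilpotent, of class bounded in terms of $A$ alone. It is zero if $A$ is reduced.
\end{corollary}

\begin{proof}
Let $\cN$ be the nilradical of $A$. It suffices to show that $\fa^{(d)}\subseteq\cD(\cN)$, and that all products of $b$ elements of $\fa^{(d)}$ vanish, for some $b$ depending only on $A$. By the last assertion of Corollary~\ref{cor:action}, applied to the finitely generated subalgebras of $\fa$, every element of $\overline\K\otimes\fa$ is locally nilpotent on $\overline\K\otimes A$. So we may assume that $\K$ is algebraically closed.

In characteristic zero, derivations preserve $\cN$~\cite{Sei}, so they induce vector fields on $X:=\Spec(A/\cN)$. Let $\fm\subseteq A$ be the ideal of a smooth closed point of $X$. Evaluation at this point embeds $\fa/(\fa\cap\cD(\fm))$ in the tangent space of $X$, whose dimension is at most $d$. Lemmas~\ref{lem:adjoint} and~\ref{lem:engel} give $\fa^{(d)}\subseteq\cD(\fm)$. Smooth closed points are dense in $X$, so these ideals $\fm$ intersect in $\cN$, and $\fa^{(d)}\subseteq\cD(\cN)$.

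Now choose $s\geq1$ with $\cN^s=0$, and $c$ as in Lemma~\ref{lem:ideals}(2). Let $J$ be an ideal of codimension at most $c$. The ideal $J':=(J+\cN)^s$ lies in $J$ and is stable under $\cD(\cN)$. Each $a_i$ satisfies a monic equation of degree $c$ over $\K$ modulo $J$, hence one of degree $cs$ modulo $J'$. Thus $\dim_\K A/J'\leq b:=(cs)^n$. By Engel's theorem on $A/J'$, a product of $b$ elements of $\fa^{(d)}$ maps $A$ into $J'\subseteq J$. As this holds for every such $J$, the product is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, {\em Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{Bel} M.~A. Belabbas, {\em Rigidity for Lie algebras of locally finite derivations}, arXiv:2608.12567 (2026).

\bibitem{BP} O. Bezushchak and A. Petravchuk, {\em Lie algebras of locally finite derivations over fields of positive characteristic}, arXiv:2610.15731 (2026).

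\bibitem{BPZ} O. Bezushchak, A. Petravchuk and E. Zelmanov, {\em Automorphisms and derivations of affine commutative and PI-algebras}, Trans. Amer. Math. Soc. {\bf 377} (2024); arXiv:2211.10781.

\bibitem{EH} D. Eisenbud and M. Hochster, {\em A Nullstellensatz with nilpotents and Zariski's main lemma on holomorphic functions}, J. Algebra {\bf 58} (1979), 157--161.

\bibitem{Hum} J.~E. Humphreys, {\em Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{KZ} H. Kraft and M. Zaidenberg, {\em Algebraically generated groups and their Lie algebras}, J. London Math. Soc. (2) {\bf 109} (2024), e12866.

\bibitem{Kuk} G.~P. Kukin, {\em Subalgebras of free Lie $p$-algebras}, Algebra i Logika {\bf 11} (1972), 535--550.

\bibitem{MP} Ie.~O. Makedonskyi and A.~P. Petravchuk, {\em On nilpotent and solvable Lie algebras of derivations}, J. Algebra {\bf 401} (2014), 245--257.

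\bibitem{Mal} A.~I. Malcev, {\em On the representations of infinite algebras}, Mat. Sbornik {\bf 13(55)} (1943), 263--286.

\bibitem{Sei} A. Seidenberg, {\em Differential ideals in rings of finitely generated type}, Amer. J. Math. {\bf 89} (1967), 22--42.

\bibitem{Sku} A. Skutin, {\em Maximal Lie subalgebras of locally nilpotent derivations}, arXiv:2002.02745 (2020).

\bibitem{Zel} E. Zelmanov, {\em Lie algebras and torsion groups with identity}, J. Comb. Algebra {\bf 1} (2017), 289--340.

\end{thebibliography}

\end{document}
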